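\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\ET}{\mathrm{ET}}
\newcommand{\WT}{\mathrm{WT}}
\newcommand{\LWT}{\mathrm{LWT}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the extremal dependence classification\\ for random scale constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engelke, Opitz and Wadsworth classified the extremal dependence of vectors $(X_1,X_2)=R(W_1,W_2)$ by the tails of the independent factors $R$ and $(W_1,W_2)$. Their proof imports an exact expansion of the tail of a product for each combination of tail classes. We give a short, self-contained proof of the whole classification. One inequality shows that the tail dependence coefficient is unchanged by any bounded or rapidly varying scale, and in several heavy-tailed cases as well. A second determines the logarithmic tail of a product of independent variables without regularity conditions. Exact asymptotics are then needed only when $R$ is regularly varying, where they follow from dominated convergence. The argument removes several hypotheses, corrects one boundary case, and settles the combinations of Weibull and log-Weibull tails that the original paper left open.
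\end{abstract}

\section{Introduction}\label{sec:intro}

Many models for joint extremes attach a single random scale to both components of a vector,
\begin{align}
(X_1,X_2)=R(W_1,W_2),\qquad R>0\ \text{independent of}\ (W_1,W_2)\in\mathbb R_+^2. \label{eq:model}
\end{align}
Elliptical vectors, multivariate Pareto vectors and Gaussian scale mixtures all lead to this form. Their joint upper tail is usually summarized through $p(q)=\P\{X_1\ge F_{X_1}^{-1}(q),X_2\ge F_{X_2}^{-1}(q)\}$ and the limits
\begin{align}
\chi_X=\lim_{q\to1}\frac{p(q)}{1-q},\qquad \eta_X=\lim_{q\to1}\frac{\log(1-q)}{\log p(q)}. \label{eq:quantile}
\end{align}
The tail dependence coefficient $\chi_X$ separates asymptotic dependence, $\chi_X>0$, from asymptotic independence. The residual tail dependence coefficient $\eta_X$ of \citet{LT} grades the latter; it is undefined if $p(q)=0$ for some $q<1$.

The main result of \citet{EOW}, henceforth EOW, is a classification of $(\chi_X,\eta_X)$ by the tails of the radial variable $R$ and the angular variables $(W_1,W_2)$, stated as their Propositions~1--9. They expand the tails of $RW_1$ and $R\min(W_1,W_2)$ separately and then divide. The expansions come from theorems on random contractions, on convolutions of exponential-tailed laws, and on Weibull-type sums and products. Most of their content cancels in the division.

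We prove all nine propositions without these theorems. For $\chi_X$, we compare the two tails before taking the expectation over $R$ (Lemma~\ref{lem:chi}). This gives $\chi_X=\chi_W$ in every case where the classification asserts it, and it reduces the norm-constrained cases to a calculation of $\chi_W$. For $\eta_X$, only logarithms of tails matter. These follow from crude bounds, the main one being that the tail of a product equals, up to a logarithmic factor, the probability of the best rectangle contained in the tail event (Lemma~\ref{lem:log}). The only outside facts we use are the textbook properties listed in Section~\ref{sec:notation}.

Two points in the statements of EOW need amending. Their Propositions~2 and~3 tacitly use a continuity property of the angular density, and their Proposition~3 gives the wrong $\eta_X$ when the unit sphere has a curved corner tangent to the unit square. Examples~\ref{ex:density} and~\ref{ex:corner} show that both amendments are necessary. Otherwise each statement below contains the statement of EOW with the same number.

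Sections~\ref{sec:con} and~\ref{sec:uncon} state the classification for constrained and unconstrained angular variables. Section~\ref{sec:lit} relates the argument to earlier work, Section~\ref{sec:new} gives new examples, and Section~\ref{sec:disc} discusses its scope. The proofs are in Section~\ref{sec:proofs}, with three auxiliary lemmas proved in the Appendix.

\subsection{Terminology and notation}\label{sec:notation}

For a random variable $A\ge0$, write $\Fb_A(x)=\P(A\ge x)$ and $h_A=-\log\Fb_A$, and let $a^\star$ be its upper endpoint. Put $W_\wedge=\min(W_1,W_2)$ and $X_\wedge=RW_\wedge$. We exclude the trivial case $W_\wedge=0$ a.s. Except in Proposition~\ref{p1}, both $W_j$ have the law of a variable $W$, and $X=RW$. As in the proofs of EOW, we then work with the threshold forms
\begin{align}
\chi_X=\lim_{x\uparrow x^\star}\Fb_{X_\wedge}(x)/\Fb_X(x),\qquad \eta_X=\lim_{x\uparrow x^\star}h_X(x)/h_{X_\wedge}(x), \label{eq:threshold}
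\end{align}
and likewise for $\chi_W,\eta_W$. Remark~\ref{rem:atoms} checks that \eqref{eq:threshold} gives \eqref{eq:quantile}. The letter $C$ denotes a finite constant that may change between occurrences. We write $\RV_\beta^\infty$ and $\RV_\beta^0$ for regular variation with index $\beta$ at infinity and at zero.

\begin{definition}[Convolution-equivalent and exponential tails]
Let $\Fb_A\in\RV_{-\alpha}^\infty$, $\alpha\ge0$. We write $F_{\log A}\in\CE_\alpha$ if $\E(A^\alpha)<\infty$ and $\Fb_{AA'}\sim2\E(A^\alpha)\Fb_A$ for an independent copy $A'$. For $\alpha>0$, we write $F_{\log A}\in\ET_{\alpha,\beta}$ if $\rho_A(t)=e^{\alpha t}\Fb_A(e^t)$ belongs to $\RV_\beta^\infty$.
\end{definition}

\begin{definition}[Weibull and log-Weibull tails]
We write $F_A\in\WT_\beta$ if $\Fb_A(x)\sim\ell_A(x)x^{\gamma_A}\exp(-\alpha_Ax^\beta)$ with $\alpha_A,\beta>0$, $\gamma_A\in\mathbb R$ and $\ell_A\in\RV_0^\infty$. We write $F_A\in\LWT_\beta$ if $\Fb_A(e^x)$ has this form.
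\end{definition}

\begin{definition}[Rapid variation and the negative Weibull domain]
An unbounded $A$ is \emph{rapidly varying} if $\Fb_A(\lambda x)=o(\Fb_A(x))$ for all $\lambda>1$. A bounded $A$ is in the \emph{negative Weibull} max-domain of attraction (MDA) with index $\alpha_A>0$ if $\Fb_A(a^\star-\cdot)\in\RV_{\alpha_A}^0$.
\end{definition}

We use the following facts; see \citet[Section~1.5]{BGT} and \citet[Section~3.3]{EKM}.
\begin{itemize}
\item[(F1)] If $\rho\in\RV_\beta^\infty$, then $\rho(ut)/\rho(t)\to u^\beta$ locally uniformly in $u>0$, and $\log\rho(t)/\log t\to\beta$. If also $\beta>-1$ and $\rho$ is locally bounded, then $\int_0^t\rho\sim t\rho(t)/(\beta+1)$.
\item[(F2)] If $\Fb_A\in\RV_{-\alpha}^\infty$ and $\eps>0$, then Potter's bound and monotonicity give $\Fb_A(x/u)\le C(1\vee u)^{\alpha+\eps}\Fb_A(x)$ for all $x,u>0$.
\item[(F3)] If $A$ is in the Gumbel MDA, there is an absolutely continuous $\sigma>0$ such that, as $x\uparrow a^\star$, we have $h_A(x)=\int_z^x\dd t/\sigma(t)+O(1)$ for some $z<a^\star$, $\sigma'(x)\to0$, $\sigma(x)/x\to0$, and $h_A(x+u\sigma(x))-h_A(x)\to u$ for each $u$. In particular, $A$ is bounded or rapidly varying.
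\end{itemize}

\section{Constrained angular variables}\label{sec:con}

\subsection{Radial variable in Fr\'echet MDA}

The first result covers angular variables on the unit sphere of any norm, and needs only a moment condition.

\begin{prop}[$R$ regularly varying]\label{p1}
Let $\Fb_R\in\RV_{-\alpha}^\infty$ with $\alpha\ge0$. For $j=1,2$, let $W_j>0$ a.s.\ and $\E(W_j^{\alpha+\eps})<\infty$ for some $\eps>0$. Then $\eta_X=1$ and
$\chi_X=\E\min_j\{W_j^\alpha/\E(W_j^\alpha)\}$.
\end{prop}

\subsection{Radial variable in Gumbel MDA}\label{sec:gumbel}

Let $\nu$ be a norm with $\nu(x,y)=\nu(y,x)\ge\max(x,y)$ on $\mathbb R_+^2$, with equality at some nonzero point. Put $\tau(z)=z/\nu(z,1-z)$ and
\[
(W_1,W_2)=(\tau(Z),\tau(1-Z)),
\]
where $Z\in[0,1]$ is symmetric about $1/2$. Since $1/\tau(z)$ is a convex function of $1/z$, the function $\tau$ increases strictly up to a point $b_1\ge1/2$, equals one on an interval $[b_1,b_2]$, and then decreases strictly. Write
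\[
\zeta=\tau(1/2),\qquad d_-=\tau'(1/2_-),\qquad d_+=-\tau'(1/2_+).
\]
These one-sided derivatives exist by convexity of $\nu$, so the smoothness condition (N1) of EOW is not needed. For the rest of this section we assume the following.
\begin{itemize}
\item[(Z1)] $Z$ has a density $f_Z>0$ on $(0,1)$, and $\Fb_Z(1-\cdot)\in\RV_{\alpha_Z}^0$ with $\alpha_Z>0$. Moreover, $\P(z-t\le Z\le z)\sim f_Z(z)t$ as $t\downarrow0$, for $z\in\{1/2,b_1\}\setminus\{1\}$.
\end{itemize}
The second sentence holds for any continuous density. EOW do not state it, but use it in proving their Lemma~2.

\begin{prop}[$R$ in Gumbel MDA]\label{p2}
Let $R$ be in the Gumbel MDA.
\begin{enumerate}
\item If $\zeta<1$, then $\chi_X=0$. For $r^\star<\infty$, $\eta_X$ is undefined. For $r^\star=\infty$, $\eta_X=\lim_{x\to\infty}h_R(x)/h_R(x/\zeta)$ whenever this limit exists.
\item If $\zeta=1$, then $b_1=1/2$, $\eta_X=1$ and $\chi_X=2d_+/(d_++d_-)$. In particular, $\chi_X=0$ if $b_2>1/2$, that is, if $\P(W=1)>0$.
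\end{enumerate}
\end{prop}

\subsection{Radial variable in negative Weibull MDA}

For $\zeta=1$, put $\kappa=0$ if $b_2>1/2$, and $\kappa=1$ if $d_+>0$. In the remaining case, where $b_2=1/2$ and $d_+=0$, we assume the relevant part of condition (N2) of EOW, namely $1-\tau(1/2+\cdot)\in\RV_{1/\gamma_2}^0$ with $\gamma_2\in(0,1]$, and put $\kappa=\gamma_2$.

\begin{prop}[$R$ in negative Weibull MDA]\label{p3}
Let $R$ be in the negative Weibull MDA with index $\alpha_R$.
\begin{enumerate}
\item If $\zeta<1$, then $\chi_X=0$ and $\eta_X$ is undefined.
\item If $\zeta=1$, then $\chi_X=2d_+/(d_++d_-)$ and $\eta_X=(\alpha_R+\kappa)/(\alpha_R+1)$.
\end{enumerate}
\end{prop}

EOW state $\eta_X=1$ whenever $\zeta=1$ and $\P(W=1)=0$. This agrees with Proposition~\ref{p3} unless $d_+=0$ and $\gamma_2<1$.

\section{Unconstrained angular variables}\label{sec:uncon}

The support of $(W_1,W_2)$ is now arbitrary. Following EOW, we assume that $\chi_W$ and $\eta_W$ exist wherever they enter a conclusion.

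\subsection{Superheavy-tailed variables}

\begin{prop}[Subexponential logarithms]\label{p4}
Let $W>0$ a.s.
\begin{enumerate}
\item If $F_{\log R}\in\CE_0$ and $\Fb_W/\Fb_R\to c\in[0,\infty)$, then $\chi_X=(1+c\chi_W)/(1+c)$ and $\eta_X=1$.
\item If $F_{\log W}\in\CE_0$ and $\Fb_R=o(\Fb_W)$, then $\chi_X=\chi_W$. In addition:
\begin{enumerate}
\item if $F_{\log W_\wedge}\in\CE_0$ and $\Fb_R=O(\Fb_{W_\wedge})$, then $\eta_X=\eta_W$;
\item if $F_{\log R}\in\CE_0$ and $\Fb_{W_\wedge}=O(\Fb_R)$, then $\eta_X=\lim_{x\to\infty}h_W(x)/h_R(x)$ whenever this limit exists.
\end{enumerate}
\end{enumerate}
\end{prop}

\subsection{Regularly varying variables}

\begin{prop}[$R$ lighter than a regularly varying $W$]\label{p5}
Let $\Fb_W\in\RV_{-\alpha_W}^\infty$ with $\alpha_W\ge0$. Suppose that $\Fb_R\in\RV_{-\alpha_R}^\infty$ with $\alpha_R>\alpha_W$, or that $R$ is in the Gumbel or negative Weibull MDA, in which case put $\alpha_R=\infty$. Then
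\[
\chi_X=\chi_W,\qquad \eta_X=\max(\eta_W,\alpha_W/\alpha_R).
\]
If $W_\wedge$ is bounded, the undefined $\eta_W$ is read as zero; if $R$ is bounded too, $\eta_X$ is undefined.
\end{prop}

\begin{prop}[Equal indices]\label{p6}
Let $\Fb_R,\Fb_W\in\RV_{-\alpha}^\infty$ with $\alpha>0$. Then $\eta_X=1$, and the following hold.
\begin{enumerate}
\item If $F_{\log R}\in\CE_\alpha$ and $\Fb_W/\Fb_R\to c\in[0,\infty)$, then
\[
\chi_X=\frac{\E(W_\wedge^\alpha)+c\chi_W\E(R^\alpha)}{\E(W^\alpha)+c\E(R^\alpha)}.
\]
\item If $\Fb_R=o(\Fb_W)$ or $\E(W^\alpha)=\infty$, then $\chi_X=\chi_W$.
\item If $F_{\log R}\in\ET_{\alpha,\beta_R}$ and $F_{\log W}\in\ET_{\alpha,\beta_W}$ with $\beta_R\ge-1$, $\beta_W<\beta_R$ and $\E(W^\alpha)<\infty$, then $\chi_X=\E(W_\wedge^\alpha)/\E(W^\alpha)$.
\end{enumerate}
\end{prop}

\begin{remark}
We have $\E(W^\alpha)=\alpha\int_{-\infty}^\infty\rho_W$, which is infinite for $\beta_W>-1$ and finite for $\beta_W<-1$. Hence part~3 contains case~3(b) of EOW, and part~2 contains their cases~2, 3(a) and~3(c). In case~3(c) they assume $\E(W_\wedge^{\alpha+\eps})<\infty$, which forces $\chi_W=0$ by Markov's inequality.
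\end{remark}

\subsection{Log-Weibull-type variables}

\begin{prop}[Log-Weibull tails]\label{p7}
Let $F_R,F_W,F_{W_\wedge}\in\LWT_\beta$ with $\beta>1$, and put $p=1/(\beta-1)$. Then $\chi_X=\chi_W$, $\eta_W=\alpha_W/\alpha_{W_\wedge}$ and
\[
\eta_X=\eta_W\left(\frac{\alpha_{W_\wedge}^p+\alpha_R^p}{\alpha_W^p+\alpha_R^p}\right)^{\beta-1}.
\]
\end{prop}

The slowly varying factors are arbitrary here, whereas EOW require them to converge to positive constants.

\subsection{Weibull-type variables}

\begin{prop}[Weibull tails]\label{p8}
Let $F_R\in\WT_{\beta_R}$, $F_W\in\WT_{\beta_W}$ and $F_{W_\wedge}\in\WT_{\beta_{W_\wedge}}$. Then
\[
\chi_X=\chi_W,\qquad \eta_X=\eta_W^{\beta_R/(\beta_R+\beta_W)}.
\]
\end{prop}

The four cases listed by EOW follow by reading off the coefficients of $(W_1,W_2)$. If $W$ and $W_\wedge$ have the same parameters $(\alpha,\beta,\gamma)$, then $\chi_W=\lim\ell_{W_\wedge}/\ell_W$, and otherwise $\chi_W=0$. Also, $\eta_W=\alpha_W/\alpha_{W_\wedge}$ if $\beta_{W_\wedge}=\beta_W$, and $\eta_W=0$ if $\beta_{W_\wedge}>\beta_W$.

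\subsection{Variables in the negative Weibull domain of attraction}

\begin{prop}[A factor in the negative Weibull MDA]\label{p9}
Let $W$ and $W_\wedge$ have the same upper endpoint. In each of the following cases, $\chi_X=\chi_W$.
\begin{enumerate}
\item If $R$ is in the Gumbel MDA and $W,W_\wedge$ are in the negative Weibull MDA, then $\eta_X=1$.
\item If $R$ is in the negative Weibull MDA and $W,W_\wedge$ are in the Gumbel MDA, then $\eta_X=\eta_W$.
\item If all three are in the negative Weibull MDA, then $\eta_X=(\alpha_R+\alpha_W)/(\alpha_R+\alpha_{W_\wedge})$.
\end{enumerate}
\end{prop}

Part~2 drops the condition of EOW on the ratio of the auxiliary functions.

\section{Literature review and examples}\label{sec:lit}

We know of no proof of the full classification other than that of EOW. Table~\ref{tab:inputs} compares its inputs with ours. The devices we use have precedents, described below.

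\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Proposition & Results imported by EOW & Lemmas proved here\\ \hline
1 & \citet{Breiman} & \ref{lem:rv}\\
2, 3 & \citet{HPT} & \ref{lem:chi}, \ref{lem:bdd}, \ref{lem:ang}\\
4 & \citet{Cline}, \citet{Pakes}, \citet{FKZ} & \ref{lem:chi}, \ref{lem:rv}\\
5 & \citet{Breiman} & \ref{lem:chi}\\
6 & \citet{Breiman}, \citet{Cline}, \citet{Pakes}, \citet{Watanabe} & \ref{lem:chi}, \ref{lem:rv}\\
7 & \citet{AHLT} & \ref{lem:chi}, \ref{lem:log}\\
8 & \citet{DFH} & \ref{lem:chi}, \ref{lem:log}\\
9 & \citet{HPT} & \ref{lem:chi}, \ref{lem:bdd}\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs of the classification.}\label{tab:inputs}
\end{table}

\paragraph{Comparison of tails}
Passing a ratio of tails through a convolution is a classical technique; see \citet[Theorem~6]{Cline} and \citet[Lemma~3 and Theorem~5]{FKZ}. \citet[Lemma~4.1]{DFH} use rapid variation of one factor to localize a bounded second factor near its endpoint. Lemma~\ref{lem:chi} is a version of these arguments. Our contribution is to apply it to the pair $(W_\wedge,W)$, where it replaces the separate calculations of $\chi_X$ in most of the classification.

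\paragraph{Logarithmic tails}
The upper bound on the probability in Lemma~\ref{lem:log} is the calculation behind the method of \citet{Fisher} for combining independent $p$-values. For two Weibull-type factors, the resulting formula \eqref{eq:WT} is Theorem~2.1(a) of \citet{DFH}, proved there by discretization. \citet{NW} obtain $\eta_X$ for additive mixtures from a similar minimization, applied to the gauge functions of limit sets.

\paragraph{Regularly varying factors}
Lemma~\ref{lem:rv} is known. Part~1 is due to \citet{Breiman}, and parts~2 and~3 are essentially due to \citet{Cline}; see also \citet{Pakes}. We include direct proofs so that nothing is imported. The decomposition for part~2 is the one used by \citet{FKZ} in the subexponential case.

\paragraph{Constrained models}
\citet{Hashorva} derives exact asymptotics for bivariate scale mixtures with $R$ in the Gumbel MDA. In a related truncated gamma model, \citet{LW} show that $\chi$ depends on the behavior of the angular density and vanishes when the limit set is tangent to the unit square. Examples~\ref{ex:density} and~\ref{ex:corner} concern the same two features.

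\section{New examples}\label{sec:new}

\subsection{Weibull and log-Weibull tails combined}

Table~3 of EOW, for independent $W_1$ and $W_2$, has two entries marked unknown. The next result fills them.

\begin{prop}[Mixed tails]\label{p10}
Let $\beta>1$ and suppose that $\chi_W$ exists.
\begin{enumerate}
\item If $F_R\in\LWT_\beta$ and $W$ is Weibull-tailed, then $\chi_X=\chi_W$ and $\eta_X=1$.
\item If $R$ is Weibull-tailed and $F_W,F_{W_\wedge}\in\LWT_\beta$, then $\chi_X=\chi_W$ and $\eta_X=\eta_W$.
\end{enumerate}
\end{prop}

For independent $W_1,W_2$ we have $\Fb_{W_\wedge}=\Fb_W^2$, so $(\chi_X,\eta_X)$ equals $(0,1)$ in the first case and $(0,1/2)$ in the second.

\subsection{Two boundary cases}

\begin{example}[An irregular density]\label{ex:density}
Let $\nu=2\max-\min$ on $\mathbb R_+^2$, so that $\zeta=1$, $d_-=8$ and $d_+=4$. Take $f_Z(z)=4|z-1/2|$ for $z\ne1/2$, and $f_Z(1/2)=1$. The first sentence of (Z1) holds, but $\P(|Z-1/2|\le t)=4t^2$. In the proof of Lemma~\ref{lem:ang}, the ratio $d_+/d_-$ is therefore replaced by its square, and $\chi_W=2/5$. Lemma~\ref{lem:chi} gives $\chi_X=2/5$ for $R$ in the Gumbel or negative Weibull MDA, whereas $2d_+/(d_++d_-)=2/3$.
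\end{example}

\begin{example}[A tangential corner]\label{ex:corner}
Let $\nu$ have unit ball $K\cap(-K)$, where
\[
K=\{(u,v):u\le1-(1-v)^2/4,\ v\le1-(1-u)^2/4\}.
\]
For $0\le v\le u$, the unit sphere is the arc $u=1-(1-v)^2/4$, which ends at $(1,1)$. Along this arc, $u/(u+v)-1/2\sim(1-v)/4$ as $v\uparrow1$, so $1-\tau(1/2+t)\sim4t^2$. Thus $\zeta=1$, $b_1=b_2=1/2$ and $\gamma_2=1/2$. With $R$ and $Z$ uniform on $(0,1)$, all hypotheses of Proposition~3 of EOW hold and $\P(W=1)=0$. However, $\eta_X=3/4$ rather than $1$.
\end{example}

\section{Discussion}\label{sec:disc}

The proof shows why $\chi_X=\chi_W$ recurs throughout the classification. A bounded or rapidly varying scale cannot change this coefficient, whatever the margins of $(W_1,W_2)$. The asymptotic dependence produced by a pointed norm is therefore already present in the angular variables. The arguments for Section~\ref{sec:uncon} use only the laws of $W$ and $W_\wedge$, so they apply unchanged to the minimum of any finite number of identically distributed components.

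The shorter route gives less information about the individual tails. Outside Lemma~\ref{lem:rv}, we obtain no exact equivalents for $\Fb_X$ or $\Fb_{X_\wedge}$. These play no part in the classification, but the expansions used by EOW remain necessary for studying behavior at finite thresholds.

\section{Proofs}\label{sec:proofs}

Throughout, $A$ and $B$ are independent nonnegative variables, and $\Fb(x/0)=0$. We repeatedly use
\begin{align}
\Fb_{AB}(x)=\E\,\Fb_A(x/B),\qquad \Fb_{AB}(ab)\ge\Fb_A(a)\Fb_B(b). \label{eq:basic}
\end{align}

\subsection{Two inequalities}

\begin{lemma}[Preservation of $\chi$]\label{lem:chi}
Suppose that $\chi_W$ exists. Then $\chi_X=\chi_W$ under each of the following conditions:
\begin{enumerate}
\item $R$ is bounded or rapidly varying;
\item $\Fb_W$ is regularly varying at infinity and $\Fb_R=o(\Fb_W)$;
\item $\Fb_R\in\RV_{-\alpha}^\infty$ and $\E(W^\alpha)=\infty$.
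\end{enumerate}
\end{lemma}

\begin{proof}
Given $\eps>0$, there is $w\in(0,w^\star)$ such that
$|\Fb_{W_\wedge}(v)-\chi_W\Fb_W(v)|\le\eps\Fb_W(v)+\mathbf 1\{v<w\}$
for all $v>0$. Put $v=x/R$ and take expectations:
\begin{align}
|\Fb_{X_\wedge}(x)-\chi_W\Fb_X(x)|\le\eps\Fb_X(x)+\Fb_R(x/w). \label{eq:compare}
\end{align}
It remains to see that $\Fb_R(x/w)=o(\Fb_X(x))$ as $x\uparrow x^\star=r^\star w^\star$.

1. If $R$ is bounded, then eventually $x/w>r^\star$. If $R$ is rapidly varying, use $\Fb_X(x)\ge\Fb_W(w')\Fb_R(x/w')$ with $w<w'<w^\star$.

2. For fixed $r\in(0,r^\star)$, we have $\Fb_X(x)\ge\Fb_R(r)\Fb_W(x/r)$, and the right-hand side has the order of $\Fb_W(x/w)$.

3. Fatou's lemma gives $\liminf\Fb_X/\Fb_R\ge\E(W^\alpha)=\infty$, while $\Fb_R(x/w)=O(\Fb_R(x))$.
\end{proof}

\begin{lemma}[Logarithmic tail of a product]\label{lem:log}
For $x>0$, let $I(x)=\inf_{ab=x}\{h_A(a)+h_B(b)\}$. If $I(x)<\infty$, then
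\[
I(x)-\log\{1+I(x)\}\le h_{AB}(x)\le I(x).
\]
\end{lemma}

\begin{proof}
The right inequality is \eqref{eq:basic}. For the left, put $m=e^{-I(x)}$. On the event $\{AB\ge x\}$ we have $\Fb_A(A)\Fb_B(B)\le m$. The variables $\Fb_A(A)$ and $\Fb_B(B)$ are independent, and each is stochastically at least as large as a standard uniform variable. With $U_1,U_2$ independent and standard uniform, it follows that
\[
\P(AB\ge x)\le\P(U_1U_2\le m)=m(1-\log m).\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:con}}

The next three lemmas are proved in the Appendix.

\begin{lemma}[A regularly varying factor]\label{lem:rv}
Let $\Fb_R\in\RV_{-\alpha}^\infty$ with $\alpha\ge0$. Let $B\ge0$ be independent of $R$, with $B>0$ a.s.\ if $\alpha=0$.
\begin{enumerate}
\item If $\E(B^{\alpha+\eps})<\infty$ for some $\eps>0$, then $\Fb_{RB}/\Fb_R\to\E(B^\alpha)$.
\item If $F_{\log R}\in\CE_\alpha$ and $\Fb_B/\Fb_R\to c\in[0,\infty)$, then $\Fb_{RB}/\Fb_R\to\E(B^\alpha)+c\E(R^\alpha)<\infty$.
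\item If $R,W$ are as in Proposition~\ref{p6}(3) and $\Fb_B\le\Fb_W$, then $\Fb_{RB}/\Fb_R\to\E(B^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[A bounded factor]\label{lem:bdd}
Let $b^\star=1$ and $h_B(1-s)=O(\log(1/s))$ as $s\downarrow0$.
\begin{enumerate}
\item If $A$ is in the Gumbel MDA, then $h_{AB}(x)\sim h_A(x)$ as $x\uparrow a^\star$.
\item Let $a^\star=1$. If $h_A(1-s)/\log(1/s)\to\kappa_A$ and $h_B(1-s)/\log(1/s)\to\kappa_B$, then $h_{AB}(1-s)/\log(1/s)\to\kappa_A+\kappa_B$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Angular tails]\label{lem:ang}
In the setting of Section~\ref{sec:gumbel}, $W$ and $W_\wedge$ have upper endpoints $1$ and $\zeta$, and as $s\downarrow0$,
\[
h_W(1-s)=O(\log(1/s)),\qquad h_{W_\wedge}(\zeta-s)\sim\log(1/s).
\]
If $\zeta<1$, then $\chi_W=0$. If $\zeta=1$, then $\chi_W=2d_+/(d_++d_-)$, and $h_W(1-s)/\log(1/s)\to\kappa$ whenever $\kappa$ is defined.
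\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p1}]
Rescale the components so that $\E(W_j^\alpha)=1$; this does not change \eqref{eq:quantile}. Lemma~\ref{lem:rv}(1) gives $\Fb_{X_j}\sim\Fb_R$ and $\Fb_{X_\wedge}\sim\E(W_\wedge^\alpha)\Fb_R$. A regularly varying tail has asymptotically negligible jumps, so $x_j=F_{X_j}^{-1}(q)$ satisfies $\Fb_R(x_j)\sim1-q$. Now $p(q)$ lies between $\Fb_{X_\wedge}(x_1)$ and $\Fb_{X_\wedge}(x_2)$. Hence $p(q)\sim\E(W_\wedge^\alpha)(1-q)$, and the constant is positive.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{p2} and~\ref{p3}]
Lemma~\ref{lem:chi}(1) gives $\chi_X=\chi_W$, whose value is in Lemma~\ref{lem:ang}. If $\zeta<1$ and $r^\star<\infty$, then $X_\wedge\le\zeta r^\star<x^\star$, so $\eta_X$ is undefined. In the other Gumbel cases, Lemma~\ref{lem:bdd}(1) with $B=W$ and $B=W_\wedge/\zeta$ gives $h_X(x)\sim h_R(x)$ and $h_{X_\wedge}(x)\sim h_R(x/\zeta)$. In the negative Weibull case with $\zeta=1$, rescale so that $r^\star=1$. Lemma~\ref{lem:bdd}(2) then gives the exponents $\alpha_R+\kappa$ for $X$ and $\alpha_R+1$ for $X_\wedge$.
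\end{proof}

\subsection{Proofs for Section~\ref{sec:uncon}}

\begin{proof}[Proof of Proposition~\ref{p4}]
1. Apply Lemma~\ref{lem:rv}(2) with $\alpha=0$ to $B=W$ and $B=W_\wedge$, noting that $\Fb_{W_\wedge}/\Fb_R\to c\chi_W$. Since $\chi_X>0$, we have $\eta_X=1$.

2. Lemma~\ref{lem:chi}(2) gives $\chi_X=\chi_W$. If $F_{\log A}\in\CE_0$, $B>0$ and $\Fb_B=O(\Fb_A)$, then $\Fb_B\le C\Fb_A$ everywhere. For fixed $b\in(0,b^\star)$, \eqref{eq:basic} yields
\[
\Fb_B(b)\Fb_A(x/b)\le\Fb_{AB}(x)\le C\Fb_{AA'}(x)\sim2C\Fb_A(x),
\]
so $h_{AB}\sim h_A$. Thus $h_X\sim h_W$, while $h_{X_\wedge}\sim h_{W_\wedge}$ in case (a) and $h_{X_\wedge}\sim h_R$ in case (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p5}]
Parts~1 and~2 of Lemma~\ref{lem:chi} give $\chi_X=\chi_W$. We have $h_W(x)/\log x\to\alpha_W$ and $h_R(x)/\log x\to\alpha_R$, so $\E(R^k)<\infty$ for $0<k<\alpha_R$. Put $\lambda=\min(1/\eta_W,\alpha_R/\alpha_W)\in[1,\infty]$. Holding either argument fixed in the inequality in \eqref{eq:basic} shows that $\limsup h_{X_\wedge}/h_W\le\lambda$.

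Conversely, let $0<\mu<\lambda$, and choose $\eps>0$ with $\mu(\alpha_W+\eps)<\alpha_R$. Since $\mu<1/\eta_W$, we have $\Fb_{W_\wedge}\le C\Fb_W^\mu$ everywhere. By (F2),
\[
\Fb_{X_\wedge}(x)\le C\,\E\{\Fb_W(x/R)^\mu\}\le C\,\Fb_W(x)^\mu\,\E\{(1\vee R)^{\mu(\alpha_W+\eps)}\},
\]
and the last expectation is finite. Hence $h_{X_\wedge}/h_W\to\lambda$. The same argument with $W$ in place of $W_\wedge$ gives $h_X/h_W\to1$. So $\eta_X=1/\lambda$, unless $X_\wedge$ is bounded, which happens exactly when $R$ and $W_\wedge$ both are.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p6}]
The preceding calculation applies with $\alpha_R=\alpha_W$ and $\lambda=1$, since $\Fb_{W_\wedge}\le\Fb_W^\mu$ for $\mu<1$. It gives $h_X\sim h_{X_\wedge}\sim\alpha\log x$, so $\eta_X=1$. Part~2 is Lemma~\ref{lem:chi}(2,3). Parts~1 and~3 follow from Lemma~\ref{lem:rv}(2) and~(3), applied to $B=W$ and $B=W_\wedge$.
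\end{proof}

\begin{proof}[Proof of Propositions~\ref{p7} and~\ref{p8}]
In both cases $R$ is rapidly varying, so $\chi_X=\chi_W$ by Lemma~\ref{lem:chi}(1).

Suppose that $h_A\sim g_A$ and $h_B\sim g_B$ at infinity, for finite, nonnegative, nondecreasing $g_A,g_B$. For each $\eps>0$ we then have $|h_A-g_A|\le\eps g_A+C$ on $(0,\infty)$, and likewise for $B$. Lemma~\ref{lem:log} therefore gives $h_{AB}(x)\sim\inf_{ab=x}\{g_A(a)+g_B(b)\}$.

For log-Weibull tails, $g_A(a)=\alpha_A(\log a)_+^\beta$, and similarly for $B$. The minimum is attained at $\log a/\log x=\alpha_A^{-p}/(\alpha_A^{-p}+\alpha_B^{-p})$, so
\begin{align}
h_{AB}(x)\sim(\alpha_A^{-p}+\alpha_B^{-p})^{-1/p}(\log x)^\beta. \label{eq:LWT}
\end{align}
For Weibull tails, $g_A(a)=\alpha_Aa^{\beta_A}$, and similarly for $B$. With $\theta=\beta_B/(\beta_A+\beta_B)$, the weighted inequality of arithmetic and geometric means, in which equality is attained, gives
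\begin{align}
h_{AB}(x)\sim\Big(\frac{\alpha_A}{\theta}\Big)^{\theta}\Big(\frac{\alpha_B}{1-\theta}\Big)^{1-\theta}x^{\beta_A\beta_B/(\beta_A+\beta_B)}. \label{eq:WT}
\end{align}
Take $A=R$, and divide the formula for $B=W$ by that for $B=W_\wedge$. This yields the stated values of $\eta_X$. In particular, if $\beta_{W_\wedge}>\beta_W$ in \eqref{eq:WT}, then $X_\wedge$ has the larger power of $x$ and $\eta_X=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p9}]
Lemma~\ref{lem:chi}(1) gives $\chi_X=\chi_W$. Rescale the variables in the negative Weibull MDA to have endpoint one. Lemma~\ref{lem:bdd}(1) gives $h_X\sim h_R\sim h_{X_\wedge}$ in case~1, and $h_X\sim h_W$, $h_{X_\wedge}\sim h_{W_\wedge}$ in case~2. Case~3 is Lemma~\ref{lem:bdd}(2).
\end{proof}

\begin{remark}[Thresholds and quantiles]\label{rem:atoms}
If $\P(X=x)=o(\Fb_X(x))$, then $\Fb_X(F_X^{-1}(q))\sim1-q$, so \eqref{eq:threshold} gives \eqref{eq:quantile}. This holds in Propositions~\ref{p4}(1) and~\ref{p6}(1,3), where $\Fb_X$ is regularly varying. For the claim $\eta_X=1$ in Proposition~\ref{p6}, the relation $h_X\sim h_{X_\wedge}\sim\alpha\log x$ suffices. In the other cases, take $(A,B)=(R,W)$ in Section~\ref{sec:con} and $(A,B)=(W,R)$ elsewhere. The tail class of $A$ ensures that, for each $\eps>0$, there is $a<a^\star$ with $\P(A=v)\le\eps\Fb_A(v)$ for $v\ge a$. As in \eqref{eq:compare}, $\P(X=x)\le\eps\Fb_X(x)+\Fb_B(x/a)$. The last term is $o(\Fb_X(x))$ by the proof of Lemma~\ref{lem:chi}.
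\end{remark}

\subsection{Proofs for Section~\ref{sec:new}}

\begin{proof}[Proof of Proposition~\ref{p10}]
Again $\chi_X=\chi_W$ by Lemma~\ref{lem:chi}(1). Let $F_A\in\LWT_\beta$, $\P(B>0)>0$ and $h_B(x)/(\log x)^\beta\to\infty$. For every $M$ we have $h_B(b)\ge M(\log b)_+^\beta-C$. Lemma~\ref{lem:log} and the minimization leading to \eqref{eq:LWT} give
\[
\liminf h_{AB}(x)/(\log x)^\beta\ge(\alpha_A^{-p}+M^{-p})^{-1/p},
\]
and the right-hand side tends to $\alpha_A$ as $M\to\infty$. Fixing $b$ in \eqref{eq:basic} gives the matching upper bound, so $h_{AB}\sim h_A$. For part~1 take $A=R$ and $B\in\{W,W_\wedge\}$. For part~2 take $B=R$ and $A\in\{W,W_\wedge\}$.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:rv}]
1. We have $\Fb_R(x/B)/\Fb_R(x)\to B^\alpha$, and (F2) provides the integrable bound $C(1\vee B)^{\alpha+\eps}$.

2. Here $\Fb_B\le C\Fb_R$ everywhere, so $\E(B^\alpha)<\infty$. For $x>K^2$,
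\[
\Fb_{RB}(x)=\E\{\Fb_R(x/B);B\le K\}+\E\{\Fb_B(x/R);R\le K\}+M_B(x),
\]
where $M_B(x)=\P(RB\ge x,R>K,B>K)$. Divided by $\Fb_R(x)$, the first two terms tend to $\E(B^\alpha;B\le K)$ and $c\E(R^\alpha;R\le K)$ by bounded convergence. For an independent copy $B=R'$, the definition of $\CE_\alpha$ therefore gives $M_{R'}(x)/\Fb_R(x)\to2\E(R^\alpha;R>K)$. Conditioning on $R$ shows that $M_B\le CM_{R'}$, with $C$ independent of $K$. Let $K\to\infty$.

3. Put $t=\log x$. Uniform convergence for $\rho_A$ on $[t/2,t]$, together with monotonicity for $u<1$, gives
\[
\Fb_A(x/u)\le C(1\vee u)^\alpha\Fb_A(x),\qquad 0<u\le\sqrt x,\quad A\in\{R,W\},
\]
for large $x$. By dominated convergence, $\P(RB\ge x,B\le\sqrt x)/\Fb_R(x)\to\E(B^\alpha)$. For the remainder,
\[
\frac{\P(RB\ge x,B>\sqrt x)}{\Fb_R(x)}\le\frac{\E\,\Fb_W\{x/(R\wedge\sqrt x)\}}{\Fb_R(x)}\le C\,\frac{\rho_W(t)}{\rho_R(t)}\Big(1+\alpha\int_0^{t/2}\rho_R\Big).
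\]
If $\beta_R>-1$, then by (F1) this is $O(t\rho_W(t))=O(\int_t^{2t}\rho_W)$, which tends to zero because $\E(W^\alpha)<\infty$. If $\beta_R=-1$, then $\beta_W<-1$, and the bound is $O(t^{\beta_W+1+\delta})$ for every $\delta>0$, so it again tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bdd}]
1. Take $\sigma=\sigma(x)$ from (F3). Since $B\le1$, \eqref{eq:basic} gives
\[
h_A(x)\le h_{AB}(x)\le h_A(x+\sigma)+h_B\{x/(x+\sigma)\}\le h_A(x)+C\log(x/\sigma)
\]
for $x$ near $a^\star$. The derivative of $\log(x/\sigma)$ is $(\sigma/x-\sigma')/\sigma=o(1/\sigma)$. Integrating, we find $\log(x/\sigma)=o(h_A(x))$.

2. Take logarithms in $\Fb_A(1-s/2)\Fb_B(1-s/2)\le\Fb_{AB}(1-s)\le\Fb_A(1-s)\Fb_B(1-s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ang}]
The function $n(z)=\nu(z,1-z)\ge1/2$ is Lipschitz, convex and symmetric about $1/2$. So $\tau(z)=z/n(z)$ is Lipschitz, say with constant $L$, and $n'(1/2_-)\le0$ gives $d_-\ge1/n(1/2)>0$. Since $\tau(b_1)=1$,
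\[
\Fb_W(1-s)\ge\P(b_1-s/L\le Z\le b_1).
\]
By (Z1), the right-hand side is regularly varying in $s$ at zero. Hence $w^\star=1$ and $h_W(1-s)=O(\log(1/s))$.

Put $T=|Z-1/2|$ and $f=f_Z(1/2)$, so that $\P(T\le t)\sim2ft$ as $t\downarrow0$. We have $W_\wedge=\tau(1/2-T)$ and $W_\vee:=\max(W_1,W_2)=\tau(1/2+T)$. As $\tau$ increases strictly on $[0,1/2]$,
\[
\Fb_{W_\wedge}(\zeta-s)\sim2fs/d_-.
\]
This proves the claims about $W_\wedge$, and shows that $\chi_W=0$ if $\zeta<1$.

If $\zeta=1$, then $\tau$ is nonincreasing on $[1/2,1]$. Thus $\Fb_{W_\vee}(1-s)=\P(T\le t_s)$, where $t_s=\max\{t\le1/2:\tau(1/2+t)\ge1-s\}$ satisfies $s/t_s\to d_+$. It follows that $\Fb_{W_\wedge}(1-s)/\Fb_{W_\vee}(1-s)\to d_+/d_-$, also when $d_+=0$. The identity $2\Fb_W=\Fb_{W_\wedge}+\Fb_{W_\vee}$ now gives $\chi_W=2d_+/(d_++d_-)$, as well as $h_W(1-s)=\log(1/t_s)+O(1)$. If $b_2>1/2$, then $t_s$ is bounded away from zero. Otherwise $s=1-\tau(1/2+t_s)$ for small $s$, so $\log t_s/\log s$ tends to $1$ if $d_+>0$, and to $\gamma_2$ in the remaining case.
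\end{proof}

\end{document}
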